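# Global rigidity for PGL(n,ℂ)-representations of 3-manifold groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** For an ideally triangulated 3-manifold with torus boundary, we study the solutions of the $\mathrm{PGL}(n,\mathbb C)$ gluing equations whose shapes lie in the upper half-plane. The boundary holonomy is known to give local coordinates on this set. We show that it gives global ones, and that the associated representations are strongly irreducible smooth points of the character variety. For a geometric triangulation we exhibit an explicit region in the range of these coordinates, with constants independent of $n$. It follows that every long enough Dehn filling has a rigid Zariski dense representation in $\mathrm{PGL}(n,\mathbb C)$ for all $n\ge3$ at once. The figure eight knot and its sister serve as examples.

## 1. Introduction

Let $M$ be a compact connected oriented 3-manifold bounded by tori $T_1,\dots,T_\ell$, and let $\mathcal T$ be an ideal triangulation of $M$. For $n\ge2$, write $\mathcal R_n^+=\mathcal R_n(M,\mathcal T^+)$ for the set of solutions of the $\mathrm{PGL}(n,\mathbb C)$ gluing equations whose shapes all have positive imaginary part. A point $z\in\mathcal R_n^+$ determines a representation $\rho_z$ and an invariant flag for each $T_m$. The ratios of consecutive eigenvalues along these flags have canonical logarithms, which form a class
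$$\mathrm{hol}(z)\in H^1(\partial M,\mathbb C^{n-1}).$$
Given nonzero classes $\gamma_m\in H_1(T_m,\mathbb Z)$, let $\mathrm{hol}_\gamma(z)\in(\mathbb C^{n-1})^\ell$ be the list of its values on the $\gamma_m$.

Call $\mathcal T$ *geometric* if it is realized by positively oriented ideal tetrahedra in a complete hyperbolic structure. In that case let $\varpi$ be the minimum, over the tetrahedra, of the product of the sines of the three dihedral angles. Let $L_m$ be the length of $\gamma_m$ on a cusp torus rescaled to area 1. With $C$ the Cartan matrix of $\mathfrak{sl}_n$, put
$$\|b\|_n^2=\sum_m L_m^{-2}\;{}^t\bar b_m\,C^{-1}b_m,\qquad b\in(\mathbb C^{n-1})^\ell .$$
For $a\in\mathbb C^\ell$, let $a\mathbf 1\in(\mathbb C^{n-1})^\ell$ repeat each entry $n-1$ times.

**1.1. Theorem.** *Let $n\ge2$. If $\mathcal R_n^+$ is nonempty, it is a complex manifold of dimension $(n-1)\ell$ with the following properties.*

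1. *For every choice of $\gamma$, the map $\mathrm{hol}_\gamma$ is a biholomorphism from $\mathcal R_n^+$ onto an open subset of $(\mathbb C^{n-1})^\ell$.*
2. *The map $\mathrm{Re}\,\mathrm{hol}$ is a real analytic diffeomorphism onto an open subset of $H^1(\partial M,\mathbb R^{n-1})$. Thus $z$ is determined by the absolute values of its peripheral eigenvalue ratios. If these all equal $1$, then $\mathcal T$ is geometric and $\rho_z$ is the geometric representation.*
3. *If $\mathcal T$ is geometric, the image of $\mathrm{hol}_\gamma$ contains every $a\mathbf 1+b$ with $\|a\|_2+\|b\|_n<\frac12\sqrt\varpi$.*
4. *Every $\rho_z$ is irreducible on all subgroups of finite index, and is a smooth point of the character variety, of local dimension $(n-1)\ell$.*

Bergeron, Falbel, Guilloux, Koseleff and Rouillier [BFGKR] proved that $\mathcal R_3^+$ is smooth and that the peripheral eigenvalues are *local* coordinates on it. Their argument generalizes that of Choi [C] for $n=2$, and Guilloux [Gu1] carried it over to all $n$. At the geometric representation, smoothness of the character variety is due to Menal-Ferrer and Porti [MP1, MP2]. For $n=2$, the uniqueness in (1) and (2) is essentially the concavity principle of Casson and Rivin [Ri, FG], and we claim no novelty there. For $n\geq 3$, statements (1)–(4) are, to our knowledge, new.

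The bound in (3) involves neither $n$ nor the number of tetrahedra. This yields the following result, which a local study of each $n$ separately does not give.

**1.2. Theorem.** *Suppose that $\mathcal T$ is geometric, that the $\gamma_m$ are primitive, and that $\sum_m L_m^{-2}\le\varpi/29^2$. Let $M(\gamma)$ be the closed hyperbolic manifold obtained by Dehn filling. For every $n\ge3$ there is a representation $\rho:\pi_1M(\gamma)\to\mathrm{PGL}(n,\mathbb C)$ with Zariski dense image and $H^1(M(\gamma),\mathrm{Ad}\,\rho)=0$.*

According to a recent preprint of Ge [Ge], every cusped hyperbolic 3-manifold has a geometric triangulation, so that Theorem 1.2 applies to all of them. Our proofs do not use this. Unlike the bounds of Hodgson and Kerckhoff [HK] for $n=2$, ours depend on the triangulation, through $\varpi$. We do not know whether $\mathcal R_n^+$ is connected.

Sections 2 to 4 set up the coordinates and the symplectic form. Section 5 contains three estimates, from which section 6 derives parts (1)–(3). Part (4) is proved in section 7, using finite covers. The last section treats Dehn fillings and two examples.

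## 2. Ideal triangulation

**2.1.** Let $\nu$ be the number of tetrahedra. Since the boundary consists of tori, there are $\nu$ edges and $2\nu$ faces. We number the vertices of each tetrahedron from $0$ to $3$ compatibly with the orientation, and $(ijkl)$ denotes an even permutation of $(0123)$. Put $I_d=\{t\in\mathbb N^4:\sum t_i=d\}$, let $e_0,\dots,e_3$ be the standard basis, and identify each tetrahedron with the convex hull of $I_n$.

An *integral point* is a non-vertex point of $I_n$ in some tetrahedron, taken up to the face identifications. A *subsimplex* $\sigma$ is a tetrahedron together with an element $s\in I_{n-2}$. Its edge $ij$ is *centred* at the integral point $s+e_i+e_j$. The number of subsimplices is
$$N=\nu\binom{n+1}{3}=\nu(n-1)+2\nu\binom{n-1}{2}+\nu\binom{n-1}{3},$$
which is also the number of integral points.

**2.2. Decorations.** Write $G=\mathrm{PGL}(n,\mathbb C)$ and $\mathfrak g=\mathfrak{sl}_n(\mathbb C)$. A *decoration* of $\rho:\pi_1M\to G$ is an equivariant assignment of complete flags to the ideal vertices of the universal cover. We require the four flags of each tetrahedron to be generic, meaning that $\sum_iF_i^{t_i}=\mathbb C^n$ for all $t\in I_n$.

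For a subsimplex $\sigma$, the spaces $F_i^{s_i+1}$ define four distinct points $p_i$ of the projective line of $\mathbb C^n/\sum F_i^{s_i}$. The *shapes* of $\sigma$ are
$$z_\sigma(ij)=\frac{p_l-p_j}{p_k-p_j},\qquad\text{computed in a coordinate with }p_i=\infty .$$
Opposite edges have the same shape. If $z_\sigma=z_\sigma(01)$, then $z_\sigma(02)=1/(1-z_\sigma)$ and $z_\sigma(03)=1-1/z_\sigma$. For $n=3$ these are the edge coordinates of [BFGKR].

**2.3. Slices.** The following picture comes from [DGG]. Fix $1\le r\le n-1$. The slice $\{t_i=r\}$ of a tetrahedron is tiled by small triangles of two kinds. A subsimplex with $s_i=r-1$ gives an *upward* triangle, whose corner $j$ is $s+e_i+e_j$. A subsimplex with $s_i=r$ gives a *downward* triangle, whose corner $j$ is $s+e_k+e_l$. In both cases we orient the triangle by the order $(j,k,l)$, and label each corner with the edge of the subsimplex centred there.

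The slices at the vertices belonging to $T_m$ glue to an oriented triangulated torus $T_m^r$, which subdivides the cusp triangulation. The labels of the corners around a vertex of $T_m^r$ are exactly the edges centred at that integral point.

## 3. The representation variety

**3.1.** The *gluing equations* require that, at each integral point, the product of the shapes of the edges centred there be $1$. Let $\mathcal R_n\subset(\mathbb C\smallsetminus\{0,1\})^N$ be their solution set, so that $\mathcal R_n^+=\mathcal R_n\cap\mathbb H^N$, with $\mathbb H$ the upper half-plane. We use the following facts from [GGZ].

Taking shapes is a bijection from the conjugacy classes of decorated representations onto $\mathcal R_n$. After normalization, the flags and the representation $\rho_z$ are regular functions of $z$. The group $G$ acts freely on generic triples of flags.

A family indexed by subsimplices is *diagonal* if it is constant in each tetrahedron. The diagonal points of $\mathcal R_n$ are those of $\mathcal R_2$, with the representation composed with the irreducible homomorphism $\mathrm{PGL}(2,\mathbb C)\to G$. Applied to the complete hyperbolic structure, this gives the *geometric representation*.

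For $z\in\mathbb H^N$ we write $\log z$ for the family of the principal logarithms of all the $z_\sigma(ij)$.

**3.2. Lemma.** *A point of $\mathbb H^N$ lies in $\mathcal R_n^+$ if and only if the sum of $\log z$ at each integral point is $2\pi\mathrm i$.*

*Proof.* For a solution, each of the $N$ sums of arguments is a positive multiple of $2\pi$. The six edges of a subsimplex contribute $2\pi$, so the total is $2\pi N$. The converse is clear. ∎

Let $\chi_r$ denote the eigenvalue of an element of $\pi_1T_m$ on $F^r/F^{r-1}$, where $F$ is the invariant flag. The ratios $\chi_r/\chi_{r+1}$ are well defined characters.

**3.3. Lemma.** *For $z\in\mathcal R_n^+$, Euclidean triangles with the prescribed corner shapes define a complex affine structure on $T_m^r$. Its linear holonomy is $\chi_r/\chi_{r+1}$.*

*Proof.* The structure exists by Lemma 3.2. We describe its developing map at a vertex, numbered $0$. The lines of $F_0^{r+1}/F_0^{r-1}$ other than $F_0^r/F_0^{r-1}$ form an affine line, on which $\pi_1T_m$ acts with linear part $\chi_r/\chi_{r+1}$. Send a point $t$ with $t_0=r$ to the point of this line cut out by the hyperplane $F_0^{r-1}+F_1^{t_1}+F_2^{t_2}+F_3^{t_3}$. This map is equivariant, and upward triangles receive the right shapes by definition.

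For a downward triangle, work in the projective plane of $\mathbb C^n/(F_0^{r-1}+\sum_{j\ge1}F_j^{s_j})$. Take $F_0^{r+1}$ as the line at infinity and $F_0^r$ as the vertical direction. The other three flags give non-collinear points $(x_j,y_j)$, and the shapes of the subsimplex are those of the triangle $(x_1,x_2,x_3)$. The corners are sent to the slopes $\mu_{23},\mu_{13},\mu_{12}$ of the lines joining these points. We have $\mu_{13}-\mu_{23}=\delta(x_1-x_2)$, and cyclically, where $\delta\neq0$ is the second divided difference of $y$ with respect to $x$. So the two triangles are similar. ∎

**3.4. The holonomy map.** An affine torus is a Riemann surface, and if $f$ is its developing map then $d\log f'$ is a holomorphic 1-form on it. We define $\mathrm{hol}^r(z)$ on $T_m$ as the class of this form for $T^r_m$. Thus $\exp\mathrm{hol}^r=\chi_r/\chi_{r+1}$.

This is Thurston's logarithmic holonomy [Th, FG]. On an essential simple normal curve it is the sum of $\pm\log z$ over the corners cut off, with the sign $+$ for corners on the left. For a positive basis $(\gamma,\gamma')$ of $H_1(T_m,\mathbb Z)$ we have
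$$\mathrm{hol}^r(z)(\gamma')=\tau^r(z)\,\mathrm{hol}^r(z)(\gamma),\tag{3.4.1}$$
where $\tau^r(z)\in\mathbb H$ is the conformal modulus of $T^r_m$. The modulus is continuous in $z$, because the piecewise linear maps between nearby structures are quasiconformal with dilatation close to $1$.

## 4. The symplectic isomorphism

**4.1.** Let $J$ be the $2N$-dimensional space of real families $x_\sigma(ij)$ that agree on opposite edges and satisfy $x_1+x_2+x_3=0$ in each subsimplex, where $x_j=x_\sigma(0j)$. It carries the symplectic form $\Omega(x,y)=\sum_\sigma(x_1y_2-x_2y_1)$. If $x_1=u_2-u_3$, $x_2=u_3-u_1$ and $x_3=u_1-u_2$, then
$$x_1y_2-x_2y_1=u_1y_1+u_2y_2+u_3y_3.\tag{4.1.1}$$

Let $K\subset J$ be the subspace where the sum at every integral point vanishes. An element $x\in K$ has a *potential* on the universal cover of each $T_m^r$. This is a function $U$ on the sides of the small triangles, unique up to a constant, such that the value of $x$ at corner $j$ is $U_k-U_l$. Here $U_k$ is the value on the side opposite corner $k$. The periods of $U$ define a linear map
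$$h=(h^r):K\to\mathcal H:=H^1(\partial M,\mathbb R^{n-1}).$$
By 3.4, for $z,z'\in\mathcal R_n^+$ we have
$$\mathrm{hol}(z)-\mathrm{hol}(z')=h(\log z-\log z'),\qquad \mathrm{Re}\,\mathrm{hol}(z)=h(\log|z|).$$
If $x\in K$ is diagonal, then every $h^r(x)$ equals the class computed for $n=2$. Finally, equip $\mathcal H$ with the symplectic form
$$\mathrm{wp}(\lambda,\mu)=\sum_{r,r'}(C^{-1})_{rr'}\,\langle\lambda^r\cup\mu^{r'},[\partial M]\rangle .$$

The next statement is due to Neumann and Zagier [NZ] for $n=2$, to [BFG] for $n=3$, and to Guilloux [Gu1] and Garoufalidis and Zickert [GZ] in general. We include a proof because the normalization enters our constants.

**4.2. Proposition.** *We have $\dim K=N+(n-1)\ell$, the map $h$ is onto, and $\Omega(x,y)=\mathrm{wp}(hx,hy)$ for $x,y\in K$.*

*Proof.* Given a function $c$ on $I_n$ in each tetrahedron, define $\beta c\in J$ by taking $u_j=c(s+e_0+e_j)+c(s+e_k+e_l)$ in (4.1.1). Then
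$$\Omega(\beta c,y)=\sum_\sigma\sum_{i<j}c(s+e_i+e_j)\,y_\sigma(ij).\tag{4.2.1}$$
For distinct $i,j,k$, assign to the side $[s+e_i+e_j,\,s+e_i+e_k]$ of a slice at the vertex $i$ the number
$$U_c=c(s+2e_i)-c(s+e_i+e_j)-c(s+e_i+e_k)+c(s+e_j+e_k).$$
On a small triangle of either kind, the three values of $U_c$ are the $u_j$ plus a common constant. So $U_c$ is a potential for $\beta c$ inside the tetrahedron. On a side lying in a face, it involves only values of $c$ on that face.

If $c=f(t_i)$, then $\beta c=0$. In this case $U_c=f(r+1)-2f(r)+f(r-1)$ on the slices at $i$, and $U_c=0$ on the other slices.

First let $c$ be a function on the integral points, extended by $0$ at the vertices. Then $U_c$ is defined on the tori themselves, so $\beta c\in\ker h$. Let $B$ be the space of these $\beta c$. By (4.2.1), $K=B^\perp$.

If $\beta c=0$, then $U_c$ is constant on each of the $(n-1)\ell$ tori. If these constants vanish, then $(D_j-D_i)(D_k-D_i)c=0$, where $D_i$ is translation by $e_i$. Adding the same identity with $i$ and $j$ exchanged gives $(D_j-D_i)^2c=0$. Hence $c$ is affine on each tetrahedron, and so is zero. Therefore
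$$\dim B\ge N-(n-1)\ell,\qquad \dim K\le N+(n-1)\ell .$$

Next let $\eta\in\mathcal H$. Choose functions $\phi^r$, with periods $\eta^r$, on the vertices of the universal covers of the $T^r_m$. Lift the four cusp triangles of each tetrahedron and put $c(t)=\sum_i\phi^{t_i}(t)$, where the $i$-th term is read in the slice at $i$ and is omitted if $t_i\in\{0,n\}$. Changing the lift at $i$ adds a function of $t_i$. Consequently $x_\eta=\beta c$ is well defined, and $U_c$ is a potential for it on the universal covers. We obtain $x_\eta\in K$ and $hx_\eta=-C\eta$.

Let $y\in K$ have potential $U$. By (4.2.1), $\Omega(x_\eta,y)$ is the sum of $\phi^r y$ over the corners of all small triangles. One triangle contributes $U_1(\phi_3-\phi_2)+U_2(\phi_1-\phi_3)+U_3(\phi_2-\phi_1)$. Over a fundamental domain the interior sides cancel, and the boundary sides give
$$\Omega(x_\eta,y)=\sum_r\langle h^ry\cup\eta^r,[\partial M]\rangle=\mathrm{wp}(hx_\eta,hy).$$

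Since $C$ is invertible, $h$ is onto, and $\dim K\ge\dim B+2(n-1)\ell$. All the inequalities are thus equalities, and $K$ is spanned by $B$ and the $x_\eta$. The formula follows. ∎

## 5. Infinitesimal and finite deformations

**5.1.** On $J_{\mathbb C}$ consider the Hermitian form used in [C, BFGKR]:
$$q(\xi)=\Omega(\mathrm{Re}\,\xi,\mathrm{Im}\,\xi)=\sum_\sigma\mathrm{Im}(\bar\xi_1\xi_2).$$
Let $\mathcal A(z)\subset J_{\mathbb C}$ be the image of the differential of $\log$ at $z\in\mathbb H^N$. Its elements have $\xi_1=\dot z_\sigma/z_\sigma$ and $\xi_2=\dot z_\sigma/(1-z_\sigma)$. Hence
$$q(\xi)=\sum_\sigma\varpi(z_\sigma)\frac{|\dot z_\sigma|^2}{(\mathrm{Im}\,z_\sigma)^2},\qquad \varpi(w)=\frac{(\mathrm{Im}\,w)^3}{|w(1-w)|^2}.\tag{5.1.1}$$
In particular $q$ is positive definite on $\mathcal A(z)$.

The number $\varpi(w)$ is the product of the sines of the angles of the triangle $(0,1,w)$. Let $d$ be the hyperbolic distance on $\mathbb H$. Each sine is $1/\cosh$ of the distance from $w$ to a geodesic, so
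$$\varpi(w)\ge e^{-3d(w,w')}\varpi(w').\tag{5.1.2}$$

The positivity of $q$ persists for finite differences. This is the concavity of volume [Ri] in another form.

**5.2. Lemma.** *If $z\ne z'$ in $\mathbb H^N$, then $q(\log z-\log z')>0$.*

*Proof.* Consider one subsimplex, with angles $\alpha_j$ for $z$ and $\alpha'_j$ for $z'$, and put $y=\alpha-\alpha'$. By the law of sines and (4.1.1), its contribution is
$$\sum_jy_j(\log\sin\alpha_j-\log\sin\alpha'_j)=\int_0^1\sum_jy_j^2\cot(\alpha'_j+\theta y_j)\,d\theta .$$
Let $c_1,c_2,c_3$ be the cotangents of the angles of a triangle. On the plane $\sum y_j=0$, the form $\sum c_jy_j^2$ has determinant $c_1c_2+c_2c_3+c_3c_1=1$ and first diagonal entry $c_1+c_3>0$. It is therefore positive definite. ∎

The last estimate compares tangent vectors at different points. It depends only on the largest displacement of a shape, and this is why our bounds are uniform in $n$. Put $D(z,z')=\max_\sigma d(z_\sigma,z'_\sigma)$.

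**5.3. Lemma.** *If $\xi\in\mathcal A(z)$ and $\xi'\in\mathcal A(z')$ satisfy $q(\xi-\xi')=0$, then $q(\xi)\le e^{D(z,z')}q(\xi')$.*

*Proof.* In one subsimplex, $\mathcal A(z)$ is spanned by $(\xi_1,\xi_2)=(1,\zeta)$, where $\zeta=z_\sigma/(1-z_\sigma)$. The map $z_\sigma\mapsto\zeta$ is an isometry of $\mathbb H$. The vectors $(1,\zeta)$ and $(1,\bar\zeta)$ are $q$-orthogonal, and $q$ takes the values $\pm\mathrm{Im}\,\zeta$ on them. Write
$$(1,\zeta')=\frac{\zeta'-\bar\zeta}{\zeta-\bar\zeta}\,(1,\zeta)+\frac{\zeta-\zeta'}{\zeta-\bar\zeta}\,(1,\bar\zeta).$$
With $d=d(\zeta,\zeta')$, the values of $q$ on the two terms are $\cosh^2(d/2)\,\mathrm{Im}\,\zeta'$ and $-\sinh^2(d/2)\,\mathrm{Im}\,\zeta'$.

Thus $\xi'=\xi_++\xi_-$, with $\xi_+\in\mathcal A(z)$ and $\xi_-$ orthogonal to $\mathcal A(z)$. Writing $D=D(z,z')$, we have
$$q(\xi_+)\le\cosh^2(D/2)\,q(\xi'),\qquad 0\le-q(\xi_-)\le\sinh^2(D/2)\,q(\xi').$$
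The hypothesis reads $q(\xi-\xi_+)=-q(\xi_-)$. The triangle inequality in $\mathcal A(z)$ now gives $\sqrt{q(\xi)}\le e^{D/2}\sqrt{q(\xi')}$. ∎

## 6. The complex manifold $\mathcal R_n(M,\mathcal T^+)$

**6.1.** For a real subspace $\Lambda\subset\mathcal H$, with $\mathrm{wp}$-orthogonal $\Lambda^\perp$, define
$$\Phi_\Lambda=(\mathrm{Re}\,\mathrm{hol},\ \mathrm{Im}\,\mathrm{hol}):\mathcal R_n^+\to\mathcal H/\Lambda\times\mathcal H/\Lambda^\perp .$$
The target has real dimension $2(n-1)\ell$. For $\Lambda=0$ this map is $\mathrm{Re}\,\mathrm{hol}$. For the Lagrangian subspace of classes vanishing on the $\gamma_m$, it is $\mathrm{hol}_\gamma$. Proposition 4.2 shows that, for $\xi\in K_{\mathbb C}$,
$$\mathrm{Re}\,h\xi\in\Lambda\ \text{ and }\ \mathrm{Im}\,h\xi\in\Lambda^\perp\quad\Longrightarrow\quad q(\xi)=0.\tag{6.1.1}$$

**6.2. Theorem.** *If nonempty, $\mathcal R_n^+$ is a complex manifold of dimension $(n-1)\ell$, with tangent spaces $\mathcal A(z)\cap K_{\mathbb C}$. For every $\Lambda$, the map $\Phi_\Lambda$ is a real analytic diffeomorphism onto an open set.*

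*Proof.* By Lemma 3.2, $\mathcal R_n^+$ is the intersection of the $N$-dimensional manifold $\log(\mathbb H^N)$ with a translate of $K_{\mathbb C}$, inside a translate of $J_{\mathbb C}$. By Proposition 4.2, $\mathcal A(z)\cap K_{\mathbb C}$ has complex dimension at least $(n-1)\ell$. By (6.1.1) and (5.1.1), the linearization of $\Phi_\Lambda$ is injective on this space. So the dimension is exactly $(n-1)\ell$, the intersection is transverse, and $\Phi_\Lambda$ is a local diffeomorphism.

If $\Phi_\Lambda(z)=\Phi_\Lambda(z')$, then (6.1.1) applies to $\log z-\log z'$, and Lemma 5.2 gives $z=z'$. ∎

We now recognize the diagonal points from their boundary. An *angle structure* gives each tetrahedron the dihedral angles of a positive shape, with sum $2\pi$ around each edge. It is known that one can pass from $n=2$ to general $n$ by repeating the angles [Di]. Averaging goes the other way.

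**6.3. Proposition.** *Let $z\in\mathcal R_n^+$. Then $\mathcal T$ carries an angle structure, and the interior of $M$ is hyperbolic of finite volume. If $\mathrm{Re}\,\mathrm{hol}^r(z)$ does not depend on $r$, then $z$ is diagonal.*

*Proof.* Let $w\in\mathbb H^N$ be the diagonal family whose angles, in each tetrahedron, are the averages of those of $z$. Then $y=\arg z-\arg w$ lies in $J$ and is $\Omega$-orthogonal to every diagonal element of $J$. The sum of $y$ vanishes at face points and interior points. At a point on an edge $e$ it equals $2\pi-\theta_e$, where $\theta_e$ is the angle sum of $w$ around $e$.

Let $c=\sum t_it_j$, the sum being over the edges $ij$ of the tetrahedron that are identified with $e$. This is a function on integral points. It is positive on $e$ and zero on the other edges. The element $\beta c$ is diagonal, because for $t_it_j$ the three numbers $u_1,u_2,u_3$ equal $2s_is_j+s_i+s_j$ up to constants independent of $s$. So $\Omega(\beta c,y)=0$, and (4.2.1) gives $\theta_e=2\pi$.

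Hence $w$ is an angle structure and $y\in K$. A manifold with an angle structure is hyperbolic, by a theorem of Casson, Lackenby and Thurston [FG, Theorem 1.1].

Now suppose that $\mathrm{Re}\,\mathrm{hol}^r(z)$ is independent of $r$. Proposition 4.2 for $n=2$ provides a diagonal $x\in K$ with $hx=h(\log|z|)$. Therefore
$$q(\log z-\log w)=\Omega(\log|z|,y)-\Omega(\log|w|,y)=\Omega(x,y)-\Omega(\log|w|,y)=0,$$
and $z=w$ by Lemma 5.2. ∎

**6.4. Proof of Theorem 1.1 (1) and (2).** Only the last assertion of (2) is not contained in Theorem 6.2. If $\mathrm{Re}\,\mathrm{hol}(z)=0$, then $z$ is diagonal by Proposition 6.3, and $\mathrm{hol}(z)=0$ by (3.4.1). So $z$ is a positive solution of Thurston's edge and completeness equations. ∎

**6.5. The size of the image.** Assume that $\mathcal T$ is geometric, and let $z^0$ be the geometric point. Let $\Phi$ be either $\mathrm{hol}_\gamma$ or $\mathrm{Re}\,\mathrm{hol}$, so that $\Phi(z^0)=0$. For $b$ in the target, let $\xi_b$ be the tangent vector at $z^0$ with $d\Phi(\xi_b)=b$, and set $\|b\|_n^2=q(\xi_b)$.

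For $\Phi=\mathrm{hol}_\gamma$ this is the norm of the introduction. Indeed, at $z^0$ each $T_m^r$ is the Euclidean cusp torus. Differentiating (3.4.1), where $\mathrm{hol}(z^0)=0$, shows that $h^r\xi_b$ is the class of the holomorphic form on this torus with period $b_m^r$ along $\gamma_m$ (compare [Gu2]). Proposition 4.2 then gives the stated formula.

**6.6. Theorem.** *Let $a$ and $b$ lie in the targets of $\Phi$ for the ranks $2$ and $n$ respectively, and put $\kappa=(\|a\|_2+\|b\|_n)/\sqrt\varpi$.*

1. *If $\kappa<1/2$, there is $z\in\mathcal R_n^+$ with $\Phi(z)=a\mathbf 1+b$.*
2. *If $\Phi=\mathrm{hol}_\gamma$ and $\kappa<3/8$, then the segment from $0$ to $\mathrm{Re}\,\mathrm{hol}(z)$ lies in the image of $\mathrm{Re}\,\mathrm{hol}$.*

*Proof.* (1) Starting at $z^0$, we lift the segment $[0,a]$ to $\mathcal R_2^+$. We view its endpoint as a diagonal point of $\mathcal R_n^+$, and from there we lift the segment $[a\mathbf 1,a\mathbf 1+b]$. Parametrize the two segments consecutively by $\theta\in[0,\kappa]$, with velocity $v$ of norm $\sqrt\varpi$ in the relevant rank. Put $D(\theta)=D(z(\theta),z^0)$. This quantity does not change when we pass from rank $2$ to rank $n$.

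As long as the lift exists, its velocity $\xi$ satisfies $q(\xi-\xi_v)=0$, by (6.1.1). Lemma 5.3 gives $q(\xi)\le e^D\varpi$. By (5.1.1) and (5.1.2), each shape moves with hyperbolic speed at most $e^{D/2}e^{3D/2}=e^{2D}$. Thus $D$ is locally Lipschitz, $D'\le e^{2D}$ almost everywhere, and
$$e^{-2D(\theta)}\ge1-2\theta\geq1-2\kappa>0 .$$
The shapes therefore stay in a compact subset of $\mathbb H$. The positive solutions form a closed subset of the product of half-planes, and $\Phi$ is a local diffeomorphism on it. So the lift extends to $\theta=\kappa$.

(2) Let $\xi'$ be the tangent vector at $z^0$ with $\mathrm{Re}\,h\xi'=\mathrm{Re}\,h\xi$. Again $q(\xi'-\xi)=0$, so $q(\xi')\le e^Dq(\xi)\le e^{2D}\varpi$. Integrating along the two segments, we get $\mathrm{Re}\,\mathrm{hol}(z)=a'\mathbf 1+b'$ where, in the norms attached to $\mathrm{Re}\,\mathrm{hol}$,
$$\|a'\|_2+\|b'\|_n\le\sqrt\varpi\int_0^\kappa\frac{d\theta}{\sqrt{1-2\theta}}=\sqrt\varpi\,\bigl(1-\sqrt{1-2\kappa}\bigr)<\tfrac12\sqrt\varpi .$$
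Now apply (1) to $\mathrm{Re}\,\mathrm{hol}$ and the multiples of $(a',b')$. ∎

This proves Theorem 1.1 (3).

## 7. The character variety

**7.1.** Fix $z\in\mathcal R_n^+$, put $\rho=\rho_z$, and let $\pi_1M$ act on $\mathfrak g$ by $\mathrm{Ad}\,\rho$. Forgetting the flags is not a local isomorphism in general; it ramifies at the geometric point. So smoothness of the character variety needs a separate argument.

The point $z$ lifts to a positive solution on every finite cover $M'$ of $M$. We write $H^1_!(M',E)$ for the kernel of $H^1(M',E)\to H^1(\partial M',E)$. Since $M$ is hyperbolic, we may use the theorem of Cooper, Long and Reid [CLR] (see also [AFW]) that a cusped hyperbolic 3-manifold has finite covers with non-peripheral homology of arbitrarily large rank. Thus:

$$\text{every finite cover of } M \text{ has further finite covers } M' \text{ with } \dim H^1_!(M',\mathbb C) \text{ arbitrarily large.}\tag{7.1.1}$$

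An element of $G$ is *regular* if it has a single Jordan block for each eigenvalue. Such an element fixes finitely many flags, and the matrices commuting with a lift of it are the polynomials in that lift.

**7.2. Theorem.** *The representation $\rho$ is irreducible on every subgroup of finite index. Each $\pi_1T_m$ contains an element $\gamma_m$ with $\rho(\gamma_m)$ regular, and for any such elements the restriction map*
$$\mathrm{res}:H^1(M,\mathfrak g)\to\bigoplus_mH^1(\langle\gamma_m\rangle,\mathfrak g)$$
*is an isomorphism. The scheme $\mathrm{Hom}(\pi_1M,G)$ is smooth at $\rho$, and the character variety is smooth of dimension $(n-1)\ell$ at $[\rho]$.*

The proof takes three lemmas, each of which applies to all finite covers.

**7.3. Lemma.** *Consider a first order deformation of $\rho$ and of its decoration. Suppose that on each torus the ratios $\chi_r/\chi_{r+1}$ of some nontrivial element do not vary. Then the deformation is a conjugation. Moreover $H^1_!(M,\mathfrak g)=0$ and $H^0(M,\mathfrak g)=0$.*

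*Proof.* The construction in Lemma 3.3 is rational in the flags, so it works over the dual numbers. The deformation therefore gives a tangent vector to $\mathcal R_n^+$ killed by some $d\,\mathrm{hol}_\gamma$. This vector is zero by Theorem 6.2. By 3.1, the flags of each tetrahedron move by an element of $\mathfrak g$. Adjacent tetrahedra share a generic triple, so this element is always the same, and the deformation is a conjugation.

A class in $H^1_!(M,\mathfrak g)$ deforms each peripheral subgroup by a conjugation. Moving the flags accordingly, we see that the class is zero.

Suppose that $\mathfrak g$ contains a trivial submodule $\mathbb C$. On every finite cover, $H^1_!(M',\mathbb C)$ then lies in the kernel of $H^1(M',\mathbb C)\to H^1(M',\mathfrak g)$. This kernel is a quotient of $H^0(M',\mathfrak g/\mathbb C)$, so has dimension at most $n^2$. That contradicts (7.1.1). ∎

The condition on Jordan blocks in the next lemma is anticipated in [DGG].

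**7.4. Lemma.** *Each $\pi_1T_m$ contains an element $\gamma_m$ with regular image. For any such elements, $\mathrm{res}$ is injective.*

*Proof.* For the first claim we may pass to a finite cover. A finitely generated linear group has a net subgroup of finite index [Ra, Theorem 6.11]. So we may assume that no eigenvalue of any $\mathrm{Ad}\,\rho(g)$ is a root of unity other than $1$.

Lifts of two generators of $\rho(\pi_1T_m)$ are triangular and have scalar commutator, so they commute. Decompose $\mathbb C^n=\bigoplus V_\chi$ into their generalized eigenspaces. The invariant flag is a shuffle of flags of the $V_\chi$. In a basis of $V_\chi$ adapted to its flag, $\chi^{-1}\rho$ is unipotent and upper triangular, and each entry $(i,i+1)$ is a homomorphism $\pi_1T_m\to\mathbb C$.

If one of these homomorphisms vanished, we could move the $i$-th subspace of $V_\chi$ along a projective line of invariant flags. The nearby decorations would be positive and have the same $\mathrm{Re}\,\mathrm{hol}$. By Theorem 6.2 they would all be conjugate, so $\rho$ would have an infinite centralizer. This contradicts $H^0(M,\mathfrak g)=0$.

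The kernels of these homomorphisms thus have rank at most one. So do the kernels of the ratios $\chi/\chi'$ for $\chi\ne\chi'$, by our choice of cover. Any element outside these finitely many subgroups has regular image.

Now take a class in the kernel of $\mathrm{res}$. After a conjugation depending on $m$, the deformation fixes $\rho(\gamma_m)$. The other elements of $\pi_1T_m$ then move within the polynomials in $\rho(\gamma_m)$, so they still preserve the flag. Lemma 7.3 shows that the class is zero. ∎

**7.5. Lemma.** *The representation $\rho$ is irreducible.*

*Proof.* Suppose that $W$ is a proper nonzero invariant subspace. Let $\mathfrak p\subset\mathfrak g$ be its stabilizer, $\mathfrak n=\mathrm{Hom}(\mathbb C^n/W,W)$ and $\mathfrak l=\mathfrak p/\mathfrak n$. The centre of $\mathfrak l$ is a trivial direct summand. By (7.1.1), it suffices to prove that $\dim H^1_!(M',\mathfrak l)\le3n^2$ for every finite cover $M'$.

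Choose elements $\gamma_m$ with regular image on the tori of $M'$, and let $\mathrm{res}_E$ be the restriction map with coefficients in $E$. For $E=\mathfrak n$ or $\mathfrak p$, Lemma 7.4 shows that $\ker\mathrm{res}_E$ maps to zero in $H^1(M',\mathfrak g)$. Hence $\dim\ker\mathrm{res}_E\le n^2$.

The groups $H^2(T_m,\mathfrak n)$ and $H^1(\langle\gamma_m\rangle,\mathfrak n)$ are the coinvariants of $\mathfrak n$ under $\pi_1T_m$ and under $\gamma_m$. These agree. Indeed, if $g$ lifts $\rho(\gamma_m)$ and $g'$ is an invertible polynomial in $g$, then
$$(\mathrm{Ad}\,g'-1)\mathfrak n=[g',\mathfrak n]\subset[g,\mathfrak n]=(\mathrm{Ad}\,g-1)\mathfrak n .$$

Let $\mu$ be the sum over $m$ of the dimensions of these coinvariants. Let $c$ be the dimension of the cokernel of $\mathrm{res}_{\mathfrak n}$, and $k$ that of the kernel of $H^2(M',\mathfrak n)\to H^2(\partial M',\mathfrak n)$. The cokernel of the latter map embeds in $H^3(M',\partial M';\mathfrak n)$, which has dimension at most $n^2$. Since $H^0(M',\mathfrak n)=0$ and $M'$ has Euler characteristic zero,
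$$k+\mu-n^2\le\dim H^2(M',\mathfrak n)=\dim H^1(M',\mathfrak n)\le n^2+\mu-c .$$
Thus $k+c\le2n^2$.

The connecting homomorphism maps $H^1_!(M',\mathfrak l)$ into the kernel of dimension $k$. So a subspace of codimension at most $k$ lifts to $H^1(M',\mathfrak p)$. The restriction of such a lift to the $\gamma_m$ comes from $\bigoplus H^1(\langle\gamma_m\rangle,\mathfrak n)$. On a further subspace of codimension at most $c$, we can correct the lift by a class of $H^1(M',\mathfrak n)$ so that it lies in $\ker\mathrm{res}_{\mathfrak p}$. Therefore $\dim H^1_!(M',\mathfrak l)\le k+c+n^2\le3n^2$. ∎

**7.6. Proof of Theorem 7.2 and of Theorem 1.1 (4).** Lemma 7.5, applied to finite covers, gives the first assertion. The target of $\mathrm{res}$ has dimension $(n-1)\ell$. By Lemma 7.4, the Zariski tangent space of $\mathrm{Hom}(\pi_1M,G)$ at $\rho$ has dimension at most $\dim G+(n-1)\ell$.

On the other hand, $\rho$ has finitely many decorations, since the $\rho(\gamma_m)$ are regular. So the holomorphic map $(g,z')\mapsto g\rho_{z'}g^{-1}$ on $G\times\mathcal R_n^+$ has a finite fibre over $\rho$. The local dimension at $\rho$ is therefore at least $\dim G+(n-1)\ell$. It follows that $\rho$ is a smooth point and that $\mathrm{res}$ is an isomorphism.

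An element of $G$ centralizing $\rho$ lifts to a matrix that commutes with the lifts of a subgroup of finite index. It is trivial by Schur's lemma. The orbit of $\rho$ is closed because $\rho$ is irreducible. By Luna's slice theorem, the quotient is smooth at $[\rho]$, with tangent space $H^1(M,\mathfrak g)$. ∎

*Remark.* The characteristic polynomial is a submersion at regular elements. So the coefficients of the characteristic polynomials of the $\rho(\gamma_m)$, lifted locally to $\mathrm{SL}(n,\mathbb C)$, are local coordinates at $[\rho]$. At the geometric representation this is the result of [MP2].

## 8. Dehn fillings and examples

**8.1. Proof of Theorem 1.2: existence and rigidity.** Take $a_m=2\pi\mathrm i$ and $b_m=(2\pi\mathrm i,0,\dots,0)$. We have $C^{-1}=1/2$ for $n=2$, and $(C^{-1})_{11}=(n-1)/n<1$ in general. Hence, for every $n$,
$$\kappa\le\frac{(\sqrt2+2)\pi}{29}<\frac38 .$$
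The point of $\mathcal R_2^+$ over $a$ gives the hyperbolic structure on $M(\gamma)$ [Th]. Theorem 6.6 also gives $z\in\mathcal R_n^+$ with
$$\mathrm{hol}(z)(\gamma_m)=2\pi\mathrm i\,(2,1,\dots,1)\qquad\text{for all }m.\tag{8.1.1}$$

Put $\rho=\rho_z$, and complete $\gamma_m$ to a positive basis $(\gamma_m,\gamma'_m)$. By (3.4.1), $\mathrm{Re}\,\mathrm{hol}^r(z)(\gamma'_m)<0$ for all $r$. So the absolute values of the eigenvalues of $\rho(\gamma'_m)$ increase strictly along the flag. The element $\rho(\gamma_m)$ commutes with $\rho(\gamma'_m)$, hence is diagonalizable. Its eigenvalues are all equal by (8.1.1), so it is trivial. Thus $\rho$ factors through $\pi_1M(\gamma)$.

In a first order deformation of this representation of $\pi_1M(\gamma)$, the $\gamma_m$ remain trivial and the eigenflags of the $\gamma'_m$ deform. Lemma 7.3 gives $H^1(M(\gamma),\mathfrak g)=0$.

**8.2. Proof of Theorem 1.2: density.** Let $G'$ be the identity component of the Zariski closure of the image, and suppose that $G'\ne G$. By Theorem 7.2, $G'$ acts irreducibly, so it is semisimple. By Theorems 6.6 (2) and 6.2, there is a real analytic path $z(\theta)$, $0\le\theta\le1$, from $z^0$ to $z$, with
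$$\mathrm{Re}\,\mathrm{hol}(z(\theta))=\theta\,\mathrm{Re}\,\mathrm{hol}(z).$$
We lift this path to a finite cover $M'$ with $\rho(\pi_1M')\subset G'$, and show that it consists of representations into $G'$.

Each torus $T_m$ of $M'$ carries an element $g_m$ whose eigenvalues strictly increase in absolute value along the flag. The centralizer of $\rho(g_m)$ in $G'$ is a maximal torus $S_m$, which contains $\rho(\pi_1T_m)$. The characters $\chi_r/\chi_{r+1}$ identify its Lie algebra with a subspace $\mathfrak s_m\subset\mathbb C^{n-1}$ defined over $\mathbb Q$. Put $\mathcal S=\bigoplus H^1(T_m,\mathfrak s_m)$. Its real form $\mathcal S_{\mathbb R}$ contains $\mathrm{Re}\,\mathrm{hol}(z)$.

The Lie algebra $\mathfrak g'$ of $G'$ is a direct summand of $\mathfrak g$, so $H^2(\pi_1M',\mathfrak g')$ injects into $H^2(\pi_1M',\mathfrak g)$. The obstructions to extending deformations vanish in the latter, by Theorem 7.2. Hence $\mathrm{Hom}(\pi_1M',G')$ is smooth at $\rho$. The isomorphism $\mathrm{res}$, taken for the $g_m$, respects the summand, so $\dim H^1(M',\mathfrak g')=\sum\dim\mathfrak s_m$.

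Choose a small slice in $\mathrm{Hom}(\pi_1M',G')$ transverse to the orbit of $\rho$, and decorate its points with the eigenflags of the $g_m$. This gives a complex submanifold $Y$ through $z$, of dimension $\sum\dim\mathfrak s_m$, in the space of positive solutions on $M'$. On $Y$ the peripheral subgroups are conjugate into the $S_m$ by elements near the identity, so $\mathrm{hol}-\mathrm{hol}(z)$ takes values in $\mathcal S$.

The immersion $\mathrm{Re}\,\mathrm{hol}:Y\to\mathcal S_{\mathbb R}$ is between manifolds of the same real dimension, so it is open. Since $\mathrm{Re}\,\mathrm{hol}$ is injective, $z(\theta)\in Y$ for $\theta$ near $1$. Analyticity in $\theta$ has two consequences.

First, $\mathrm{hol}(z(\theta))-\mathrm{hol}(z)\in\mathcal S$ for all $\theta$. Taking $\theta=0$ gives $\mathrm{hol}(z)\in\mathcal S$.

Second, the map from the $G'$-character variety to the $G$-character variety is finite, by a theorem of Vinberg [V], so it has closed image. This image therefore contains the whole path. At $\theta=0$ we find that the geometric representation of $\pi_1M'$, being irreducible, is conjugate into $G'$.

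So $G'$ contains an irreducible $\mathrm{PGL}(2,\mathbb C)$. By Dynkin's classification [Dy], a proper semisimple subalgebra of $\mathfrak{sl}_n$ containing an irreducible $\mathfrak{sl}_2$ is $\mathfrak{sl}_2$, $\mathfrak{sp}_n$, $\mathfrak{so}_n$, or $\mathfrak g_2$ with $n=7$. In each case it preserves a nondegenerate bilinear form. The weights of $S_m$ are then symmetric about $0$, and this symmetry reverses their order along the flag, because of $g_m$. Hence the first and last coordinates agree on $\mathfrak s_m$, and $\mathrm{hol}^1(z)=\mathrm{hol}^{n-1}(z)$. For $n\ge3$ this contradicts (8.1.1). ∎

**8.3. The figure eight knot and its sister.** Both manifolds are glued from two regular ideal tetrahedra. So $\varpi=3\sqrt3/8$, and Theorem 1.2 applies as soon as $L_1\ge36$.

For the figure eight knot, the slope $p/q$ has $L_1^2=(p^2+12q^2)/(2\sqrt3)$. Thus, for $|q|\ge20$, the homology sphere obtained by $1/q$ surgery has an infinitesimally rigid Zariski dense representation in $\mathrm{PGL}(n,\mathbb C)$ for every $n\geq3$. The cusp of the sister is hexagonal. In a basis of two shortest vectors at angle $\pi/3$, the same conclusion holds for the primitive classes $(p,q)$ with $p^2+pq+q^2\ge1123$.

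The unipotent decorations of the sister for $n=3$ are listed in [BFGKR], and they include one-parameter families. Positivity therefore cannot be dropped from Theorem 1.1 (1) and (2). By part (2), the geometric decoration is the only positive unipotent one, for $n=3$ and for every other $n$.

## References

[AFW] M. Aschenbrenner, S. Friedl, H. Wilton, *3-Manifold Groups*, EMS, 2015.

[BFG] N. Bergeron, E. Falbel, A. Guilloux, *Tetrahedra of flags, volume and homology of SL(3)*, Geom. Topol. 18 (2014).

[BFGKR] N. Bergeron, E. Falbel, A. Guilloux, P.-V. Koseleff, F. Rouillier, *Local rigidity for PGL(3,ℂ)-representations of 3-manifold groups*, arXiv:1307.8343.

[C] Y.-E. Choi, *Positively oriented ideal triangulations on hyperbolic three-manifolds*, Topology 43 (2004).

[CLR] D. Cooper, D. Long, A. Reid, *Essential closed surfaces in bounded 3-manifolds*, J. Amer. Math. Soc. 10 (1997).

[Di] T. Dimofte, *Complex Chern–Simons theory at level k via the 3d-3d correspondence*, arXiv:1409.0857.

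[DGG] T. Dimofte, M. Gabella, A. Goncharov, *K-decompositions and 3d gauge theories*, arXiv:1301.0192.

[Dy] E. Dynkin, *Semisimple subalgebras of semisimple Lie algebras*, Mat. Sbornik 30 (1952).

[FG] D. Futer, F. Guéritaud, *From angled triangulations to hyperbolic structures*, arXiv:1004.0440.

[GGZ] S. Garoufalidis, M. Goerner, C. Zickert, *Gluing equations for PGL(n,ℂ)-representations of 3-manifolds*, Algebr. Geom. Topol. 15 (2015).

[GZ] S. Garoufalidis, C. Zickert, *The symplectic properties of the PGL(n,ℂ)-gluing equations*, arXiv:1310.2497.

[Ge] H. Ge, *Geometric ideal triangulations of hyperbolic 3-manifolds*, arXiv:2609.27635.

[Gu1] A. Guilloux, *Representations of 3-manifold groups in PGL(n,ℂ) and their restriction to the boundary*, arXiv:1310.2907.

[Gu2] A. Guilloux, *Deformation of hyperbolic manifolds in PGL(n,ℂ) and discreteness of the peripheral representations*, arXiv:1609.07321.

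[HK] C. Hodgson, S. Kerckhoff, *Universal bounds for hyperbolic Dehn surgery*, Ann. of Math. 162 (2005).

[MP1] P. Menal-Ferrer, J. Porti, *Twisted cohomology for hyperbolic three manifolds*, Osaka J. Math. 49 (2012).

[MP2] P. Menal-Ferrer, J. Porti, *Local coordinates for SL(n,ℂ)-character varieties of finite-volume hyperbolic 3-manifolds*, Ann. Math. Blaise Pascal 19 (2012).

[NZ] W. Neumann, D. Zagier, *Volumes of hyperbolic three-manifolds*, Topology 24 (1985).

[Ra] M. S. Raghunathan, *Discrete Subgroups of Lie Groups*, Springer, 1972.

[Ri] I. Rivin, *Euclidean structures on simplicial surfaces and hyperbolic volume*, Ann. of Math. 139 (1994).

[Th] W. Thurston, *The Geometry and Topology of Three-Manifolds*, Princeton lecture notes, 1979.

[V] E. Vinberg, *On invariants of a set of matrices*, J. Lie Theory 6 (1996).
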